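\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Multilinear operators with exotic symbols]
{The critical orders of multilinear pseudo-differential operators with exotic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orders $m$ for which every $N$-linear pseudo-differential operator
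with symbol in the H\"ormander class $S^m_{\rho,\delta}$ maps
$H^{p_1}\times\dots\times H^{p_N}$ to $L^p$ are determined, endpoints
included, for all $N\ge2$, $0\le\rho<1$, $0\le\delta\le1$, and
$0<p_1,\dots,p_N,p\le\infty$. No relation among the exponents or between
$\rho$ and $\delta$ is assumed. The same problem is solved for the targets
$BMO$ and $h^p$; for the local Hardy space $h^p$ a second critical order
appears. This extends the bilinear theorems of Miyachi--Tomita and Wang and
the $S_{0,0}$ theorem of Kato--Miyachi--Tomita, and it answers Wang's question
on the optimal order when $\delta>\rho$.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper takes up the problem that Miyachi and Tomita solved in
\cite{MT-IUMJ, MT-I, MT-II} for bilinear operators of type $(\rho,\rho)$ and
exponents satisfying H\"older's relation. Its earlier history is described
in \cite{MT-I}. We first fix the terminology.

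Let $N\ge2$, $m\in\R$, $0\le\rho<1$, and $0\le\delta\le1$. The class
$S^m_{\rho,\delta}=S^m_{\rho,\delta}(\R^n,N)$ is the Fr\'echet space of smooth
functions $\sigma(x,\xi)$ of $x\in\R^n$ and
$\xi=(\xi_1,\dots,\xi_N)\in(\R^n)^N$ such that
\[
|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|
\le C_{\alpha,\beta}(1+|\xi|)^{m+\delta|\alpha|-\rho|\beta|}
\]
for all $\alpha,\beta$. With such a symbol one associates the operator
\[
T_\sigma(f_1,\dots,f_N)(x)
=\frac1{(2\pi)^{nN}}\int_{(\R^n)^N}
e^{ix\cdot(\xi_1+\dots+\xi_N)}\sigma(x,\xi)
\prod_{\ell=1}^N\widehat{f_\ell}(\xi_\ell)\,d\xi
\]
acting on Schwartz functions. The notation
$T_\sigma:X_1\times\dots\times X_N\to Y$ stands for the inequality
$\|T_\sigma(f_1,\dots,f_N)\|_Y\le C_\sigma\prod_\ell\|f_\ell\|_{X_\ell}$,
$f_\ell\in\calS\cap X_\ell$. The spaces involved are $L^p$, the Hardy spaces
$H^p$, the local Hardy spaces $h^p$, $BMO$, and $bmo$ (see Section
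\ref{section2}). For $1<p\le\infty$, both $H^p$ and $h^p$ equal $L^p$.

Given $0<p_1,\dots,p_N,p\le\infty$, we put
\[
\frac1{p_0}=\frac1{p_1}+\dots+\frac1{p_N},
\qquad \theta=\max\{\rho,\delta\},
\]
and
\begin{equation}\label{mstar}
\begin{split}
m_*={}&(1-\theta)n\min\Big\{\frac1p,\frac12\Big\}
-(1-\rho)n\sum_{\ell=1}^N\max\Big\{\frac1{p_\ell},\frac12\Big\}\\
&-\rho n\Big(\frac1{p_0}-\frac1p\Big).
\end{split}
\end{equation}
In this notation, the two earlier results closest to ours read as follows.

\begin{thmA}[{\cite[Theorem 1.1]{MT-II}, \cite[Theorem 1.1]{Wang}}]
Let $N=2$, $0\le\rho,\delta<1$, $0<p_1,p_2\le\infty$, and $p=p_0$. Then
$T_\sigma:H^{p_1}\times H^{p_2}\to L^p$ for every
$\sigma\in S^{m_*}_{\rho,\delta}$, with $BMO$ as the target if $p=\infty$.
\end{thmA}

For $\delta\le\rho$ this is due to Miyachi and Tomita, who also showed that
the order cannot be raised. The range $\rho<\delta<1$ was added by Wang, who
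left the optimality of $m_*$ in that range as an open question.

\begin{thmB}[Kato--Miyachi--Tomita \cite{KMT}]
Let $N\ge2$, $\rho=\delta=0$, and $0<p_1,\dots,p_N,p\le\infty$. Then
$T_\sigma:h^{p_1}\times\dots\times h^{p_N}\to h^p$ for every
$\sigma\in S^m_{0,0}$ if and only if $p\ge p_0$ and $m\le m_*$.
\end{thmB}

Several further facts are known for $0<\rho=\delta<1$. When $N=2$, Kato
\cite{Kato} obtained $L^2\times L^2\to h^1$ and $L^2\times bmo\to L^2$ at the
order of Theorem A, Kato--Shida \cite{KS} proved that this order admits no
target exponent other than $p_0$, and Cao--Du--Yabuta \cite{CDY} found the
exact orders for sparse bounds. For general $N$, Park--Tomita \cite{PT} proved
sharp maximal function estimates at the orders $-(1-\rho)nN/r$, $1<r\le2$; the
choice $r=2$ is the order $m_*$ for $p_1=\dots=p_N=p=\infty$. Symbols with no
regularity in $x$ were treated at subcritical orders by
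Michalowski--Rule--Staubach \cite{MRS}.

Our aim is a necessary and sufficient condition valid for all values of the
parameters introduced above. We write $t_+=\max\{t,0\}$.

\begin{thm}\label{main}
Let $N\ge2$, $m\in\R$, $0\le\rho<1$, $0\le\delta\le1$, and
$0<p_1,\dots,p_N,p\le\infty$. For each of the following spaces $Y$, one has
\[
T_\sigma:H^{p_1}\times\dots\times H^{p_N}\to Y
\quad\text{for every }\sigma\in S^m_{\rho,\delta}(\R^n,N)
\]
if and only if $p\ge p_0$ and $m$ satisfies the condition listed with $Y$.
\begin{enumerate}
\item[(i)] $Y=L^p$, $p<\infty$: $m\le m_*$.
\item[(ii)] $Y=L^\infty$, $p=\infty$: $m\le m_*$, with strict inequality if
$\rho>0$ and $p_0>1$.
\item[(iii)] $Y=BMO$, $p=\infty$: $m\le m_*$, with strict inequality if
$\delta=1$, $\rho>0$, and $p_0>1$.
\item[(iv)] $Y=h^p$, $p\le1$:
\[
m\le m_*-n\Big(\rho\Big(\frac1p-1\Big)-\frac{1-\theta}2\Big)_+,
\]
with strict inequality if $p=\delta=1$ and $\rho>0$.
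\end{enumerate}
\end{thm}

Thus the restrictions $N=2$ and $p=p_0$ are removed from Theorem A, and the
order found by Wang is optimal. By (i), the critical order is admissible even
for $\delta=1$. This has no linear counterpart: linear operators of type
$(\rho,1)$ and order $-(1-\rho)n/2$ can be unbounded on $L^2$ \cite{Rodino}.
By (iv), when $\delta\le\rho$ and $p\le1$, the target $L^p$ in Theorem A can be
improved to $h^p$ precisely if $p\ge2\rho/(1+\rho)$. The
Calder\'on--Zygmund case $\rho=1$ is not considered here.

Put $X^q=h^q$ for $q<\infty$ and $X^\infty=bmo$, so that
$H^q\hookrightarrow X^q$. Let $\calS_0$ be the set of Schwartz functions whose
Fourier transforms have compact support in $\R^n\setminus\{0\}$; it is
contained in every $H^q$. Theorem \ref{main} is a consequence of the next two
theorems, each of which strengthens one implication.

\begin{thm}\label{suff}
In the setting of Theorem \ref{main}, suppose that $p\ge p_0$ and that $m$
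satisfies the condition listed with $Y$. Then
$T_\sigma:X^{p_1}\times\dots\times X^{p_N}\to Y$ for every
$\sigma\in S^m_{\rho,\delta}$. In case {\rm(iii)} the target may be taken to be
$bmo$.
\end{thm}

\begin{thm}\label{nec}
In the setting of Theorem \ref{main}, suppose that every
$\sigma\in S^m_{\rho,\delta}$ satisfies
\begin{equation}\label{hyp}
\|T_\sigma(f_1,\dots,f_N)\|_Y\le C_\sigma\prod_{\ell=1}^N\|f_\ell\|_{H^{p_\ell}},
\qquad f_1,\dots,f_N\in\calS_0.
\end{equation}
Then $p\ge p_0$ and $m$ satisfies the condition listed with $Y$.
\end{thm}

A few words on the method and its sources are in order. The proof of Theorem
\ref{suff} does not use Theorems A and B, atoms, interpolation, or symbolic
calculus. We dominate each dyadic piece of $T_\sigma$ by a product of local
$L^2$ averages, one for each $f_\ell$ (Lemma \ref{single}). This step builds on
the uniform frequency decomposition of \cite{MT-I} and the $L^2$-amalgam
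estimates of \cite{KMT-amalgam}; related almost orthogonality arguments for
$\delta>\rho$ occur in \cite{Hounie, Wang}. The main point is that, after
normalization, the averages of $f_\ell$ form a sequence in
$\ell^{p_\ell}(L^{p_\ell})$, so that H\"older's inequality handles any number of
factors. For $p_\ell<2$ this comes from a stopping time argument (Lemma
\ref{stop}), which by duality also treats targets with $p>2$. That lemma is
close in spirit to the inequality of Pramanik--Rogers--Seeger \cite{PRS} for
summing dyadic pieces of linear operators. The examples for Theorem \ref{nec}
start from the lattice construction of \cite{MT-IUMJ, KS}. We add a modulation
in $x$ that moves many output frequencies to one point, and we superpose
several scales to decide the endpoint cases for $p=\infty$.

Section \ref{section2} collects notation and standard facts. Theorem
\ref{suff} is proved in Section \ref{section3}, and Theorem \ref{nec} in
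Section \ref{section4}.

\section{Preliminaries}\label{section2}

We use $\lesssim$ and $\approx$ for one-sided and two-sided inequalities up to
constants that do not depend on the functions, points, cubes, or scales under
discussion. The Fourier transform is
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, with inverse $\calF^{-1}$, and
$\chi(D)f=\calF^{-1}[\chi\widehat f\,]$. We write $\|\cdot\|_q$ for the norm of
$L^q(\R^n)$, $[t]$ for the integer part of $t$, $\calM$ for the
Hardy--Littlewood maximal operator, and $\calD_k$ for the family of dyadic
cubes of side $2^{-k}$. We also set
\[
\av{u}_Q=\Big(\frac1{|Q|}\int_Q|u|^2\Big)^{1/2},
\qquad
\|(u_j)\|_{\ell^r(L^q)}=\big\|(\|u_j\|_q)_{j\ge0}\big\|_{\ell^r}.
\]

Let $\Phi\in\calS$ have nonzero integral and let $\Phi_t=t^{-n}\Phi(\cdot/t)$.
The quasi-norms of $H^q$ and $h^q$ are
$\|\sup_{t>0}|\Phi_t*f|\|_q$ and $\|\sup_{0<t<1}|\Phi_t*f|\|_q$; different
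choices of $\Phi$ give equivalent quasi-norms. For $f\in\calS$ we have
$\|f\|_q\lesssim\|f\|_{h^q}\le\|f\|_{H^q}$. The $BMO$ norm is the supremum of
the mean oscillations over cubes, and
$\|f\|_{bmo}=\|f\|_{BMO}+\sup_{|Q|\ge1}|Q|^{-1}\int_Q|f|$.

Fix an even $\varphi\in C_c^\infty(\R^n)$ that equals $1$ for $|\xi|\le1$ and
$0$ for $|\xi|\ge2$. Let $S_k=\varphi(2^{-k}D)$ for $k\ge0$ and
$\Delta_k=S_k-S_{k-1}$ for $k\ge1$. For an integer $a\ge0$ we put
$\Delta^a_a=S_a$ and $\Delta^a_k=\Delta_k$, $k>a$, so that
$S_j=\sum_{k=a}^j\Delta_k^a$. We shall need the maximal functions
\[
S_k^*f=\max_{0\le k'\le k}|S_{k'}f|,
\qquad
f^*(x)=\sup_{k\ge0}\ \sup_{|x-y|\le\sqrt n\,2^{-k}}|S_kf(y)|.
\]

The following facts are classical; see \cite{Goldberg},
\cite[Chapters III and IV]{Stein}, and \cite{Triebel}. First,
\begin{gather}
\|f^*\|_q\lesssim\|f\|_{h^q},\qquad 0<q<\infty,\label{max}\\
\Big\|\Big(\sum_{k\ge1}|\Delta_kf|^2\Big)^{1/2}\Big\|_q\lesssim\|f\|_q,
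\qquad 1<q<\infty.\label{LP}
\end{gather}
Next, if $\supp\widehat{u_k}\subset\{C^{-1}2^k\le|\xi|\le C2^k\}$ with a fixed
$C$, then
\begin{equation}\label{annuli}
\Big\|\sum_ku_k\Big\|_{H^q}\lesssim\Big(\sum_k\|u_k\|_q^q\Big)^{1/q},
\qquad 0<q\le2.
\end{equation}
Finally, if $\|f\|_{bmo}\le1$, $a\ge0$, and $Q\in\calD_a$, then
\begin{equation}\label{bmo}
\|\Delta_kf\|_\infty\lesssim1,\qquad
\|S_af\|_\infty\lesssim a+1,\qquad
\sum_{k>a}\int_Q|\Delta_kf|^2\lesssim|Q|.
\end{equation}

We also note that
\begin{equation}\label{localh}
\|u\|_{h^p}^p\lesssim\sum_{Q\in\calD_0}\|u\|_{L^r(Q)}^p,
\qquad 0<p\le1\le r,\quad p<r.
\end{equation}
Indeed, if $\Phi$ is supported in the unit ball, the maximal function defining
$h^p$ is $\lesssim\calM(u\one_{3Q})$ on $Q\in\calD_0$, and $\calM$ maps
$L^r(\R^n)$ to $L^p(Q)$ (by Kolmogorov's inequality when $r=1$).

Put $q_0=\min\{1,p_0\}$ and fix $M>2n/q_0$. For an integer $a\ge0$ let
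\[
w_a(x)=2^{an}(1+2^a|x|)^{-M},\qquad A_au=(w_a*|u|^2)^{1/2}.
\]
Then $w_a*w_a\lesssim w_a$, $w_a*|u|\lesssim\min\{A_au,\calM u\}$, and
$A_au(y)\le(1+2^a|x-y|)^{M/2}A_au(x)$. Call a function $G\ge0$
\emph{$a$-moderate} if
\[
G(y)\le(1+2^a|x-y|)^{NM/2}G(x)\quad\text{for all }x,y.
\]
Products of at most $N$ functions of the form $A_au$ are $a$-moderate, and the
property is preserved by sums and by $\ell^2$ sums. An $a$-moderate function is
comparable to a constant on each cube of $\calD_a$. Hence, for any union
$\Omega$ of such cubes,
\begin{equation}\label{bern}
\|G\|_{L^r(\Omega)}\lesssim2^{an(1/q-1/r)}\|G\|_{L^q(\Omega)},
\qquad 0<q\le r\le\infty.
\end{equation}
If $c_Q$ is the center of $Q$, then
$A_au(x)^2\approx\sum_{Q\in\calD_a}(1+2^a|x-c_Q|)^{-M}\av{u}_Q^2$. Raising this
to the power $q/2\le1$ and integrating, we get
\begin{equation}\label{amalgam}
\|A_au\|_q^q\lesssim\sum_{Q\in\calD_a}|Q|\av{u}_Q^q,
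\qquad q_0\le q\le2.
\end{equation}

Lastly, we need a well-known square function estimate (cf.\ \cite{MT-I}): for
$\chi\in\calS$,
\begin{equation}\label{square}
\sum_{\nu\in\Z^n}\big(A_a[\chi(2^{-a}D-\nu)u]\big)^2\lesssim(A_au)^2.
\end{equation}
To see this, rescale to $a=0$. Up to a constant factor, the numbers
$\chi(D-\nu)u(x)$ are the Fourier coefficients of the $2\pi\Z^n$-periodization
of $y\mapsto\calF^{-1}\chi(y)u(x-y)$. By Parseval's identity and the
Cauchy--Schwarz inequality,
$\sum_\nu|\chi(D-\nu)u|^2\lesssim|\calF^{-1}\chi|*|u|^2\lesssim w_0*|u|^2$.
Convolution with $w_0$ gives \eqref{square}.

\section{Proof of Theorem \ref{suff}}\label{section3}

Throughout this section $\sigma\in S^m_{\rho,\delta}\subset S^m_{\rho,\theta}$
and $f_1,\dots,f_N\in\calS$. For $j\ge0$ we set
\[
a_j=[j\rho],\qquad b_j=[j\theta],\qquad
U_jf=\sum_{k=a_j}^j2^{(k-j)n/2}A_{a_j}(\Delta_k^{a_j}f).
\]
Note that $a_j\le b_j\le j$.

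Choose $\Psi_0\in C_c^\infty(\R^{nN})$ equal to $1$ for $|\xi|\le1/2$ and to
$0$ for $|\xi|\ge1$, and let $\Psi_j(\xi)=\Psi_0(2^{-j}\xi)-\Psi_0(2^{1-j}\xi)$
for $j\ge1$. On $\supp\Psi_j$ we have $|\xi|\le2^j$ and $1+|\xi|\approx2^j$. We
write
\[
F=T_\sigma(f_1,\dots,f_N)=\sum_{j\ge0}F_j,
\qquad F_j=T_{\sigma\Psi_j}(f_1,\dots,f_N).
\]
Every Schwartz seminorm of $F_j$ decays faster than any power of $2^{-j}$,
which justifies the rearrangements made below. The first lemma bounds $F_j$ by
the $a_j$-moderate function
\[
V_j=2^{jm+j(1-\rho)nN/2}\prod_{\ell=1}^NU_jf_\ell.
\]

\begin{lem}\label{single}
For $j\ge0$, $k\ge b_j$, and $P\in\calD_{b_j}$,
\begin{gather}
|F_j|+2^{-j}|\nabla F_j|\lesssim V_j,\label{ptwise}\\
\av{\Delta_k^{b_j}F_j}_P
\lesssim2^{-|k-j|n/2}\,2^{-j(1-\theta)n/2}\inf_PV_j.\label{localL2}
\end{gather}
\end{lem}

\begin{proof}
Fix $j$ and write $a=a_j$, $b=b_j$, $R=2^{j-a}$. Thus
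$V_j\approx2^{jm}R^{nN/2}\prod_\ell U_jf_\ell$. Take
$\chi,\widetilde\chi\in C_c^\infty((-1,1)^n)$ with
$\sum_{\nu\in\Z^n}\chi(\cdot-\nu)=1$ and $\widetilde\chi=1$ on $\supp\chi$. For
$\nu\in\Z^n$ define the functions
\[
f_{\ell,\nu}=\widetilde\chi(2^{-a}D-\nu)S_jf_\ell,
\qquad z_{\ell,\nu}=A_af_{\ell,\nu}.
\]
We have
$z_{\ell,\nu}\le\sum_{k=a}^jA_a[\widetilde\chi(2^{-a}D-\nu)\Delta_k^af_\ell]$.
The $k$-th term vanishes unless $1+|\nu|\lesssim2^{k-a}$, and by \eqref{square}
its $\ell^2$ norm in $\nu$ is $\lesssim A_a(\Delta^a_kf_\ell)$. Therefore, for
each fixed $c>0$,
\begin{equation}\label{z}
\sum_\nu z_{\ell,\nu}\lesssim R^{n/2}U_jf_\ell,
\qquad
\Big(\sum_{1+|\nu|\ge cR}z_{\ell,\nu}^2\Big)^{1/2}\lesssim U_jf_\ell.
\end{equation}
The first bound uses the Cauchy--Schwarz inequality. The second holds because
only terms with $2^k\approx2^j$ contribute to it.

For $\nu=(\nu_1,\dots,\nu_N)\in(\Z^n)^N$ let
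$\sigma_\nu=\sigma\Psi_j\prod_\ell\chi(2^{-a}\xi_\ell-\nu_\ell)$, and let
$\Lambda$ be the set of $\nu$ with $\sigma_\nu\not\equiv0$. There is $c_0>0$,
independent of $j$, such that
\begin{equation}\label{Lambda}
c_0R\le1+\max_\ell|\nu_\ell|\lesssim R,\qquad\nu\in\Lambda.
\end{equation}
Replacing $f_\ell$ by $f_{\ell,\nu_\ell}$ does not change
$T_{\sigma_\nu}(f_1,\dots,f_N)$. This function therefore equals
$e^{i2^a(\nu_1+\dots+\nu_N)\cdot x}u_\nu(x)$, where
\[
u_\nu(x)=\int K_\nu(x,x-y_1,\dots,x-y_N)
\prod_\ell e^{-i2^a\nu_\ell\cdot y_\ell}f_{\ell,\nu_\ell}(y_\ell)\,dy
\]
and $K_\nu(x,\cdot)$ is the inverse Fourier transform of
$\sigma_\nu(x,\cdot+2^a\nu)$. The latter is supported in $|\xi|\lesssim2^a$,
and its derivatives $\partial_x^\alpha\partial_\xi^\beta$ are
$O(2^{jm+b|\alpha|-a|\beta|})$. As $a\le b$, integration by parts gives
\[
|\partial_x^\alpha[K_\nu(x,x-y_1,\dots,x-y_N)]|
\lesssim2^{jm+b|\alpha|}\prod_\ell w_a(x-y_\ell),
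\]
and so
$|\partial^\alpha u_\nu|\lesssim2^{jm+b|\alpha|}\prod_\ell z_{\ell,\nu_\ell}$.
Grouping the terms according to $\mu=\nu_1+\dots+\nu_N$, we obtain
\begin{equation}\label{expansion}
F_j(x)=\sum_{|\mu|\lesssim R}e^{i2^a\mu\cdot x}v_\mu(x),
\qquad|\partial^\alpha v_\mu|\lesssim2^{b|\alpha|}W_\mu,
\end{equation}
with the $a$-moderate functions
\[
W_\mu=2^{jm}\sum_{\substack{\nu\in\Lambda\\ \nu_1+\dots+\nu_N=\mu}}
\ \prod_\ell z_{\ell,\nu_\ell}.
\]
The first bound in \eqref{z} gives $\sum_\mu W_\mu\lesssim V_j$. Since
$2^a|\mu|+2^b\lesssim2^j$ in \eqref{expansion}, this proves \eqref{ptwise}.

By \eqref{Lambda}, each $\nu\in\Lambda$ has a component with
$1+|\nu_\ell|\ge c_0R$. We use the $\ell^2$ bound in \eqref{z} for this
component and the $\ell^1$ bound for the others. Young's inequality on $\Z^n$
then gives $\sum_\mu W_\mu^2\lesssim R^{-n}V_j^2$. If $|\mu|\le c_0R/2$, then
$\sum_{\ell'\ne\ell}(1+|\nu_{\ell'}|)\ge c_0R/2$, so a second component
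satisfies $1+|\nu_{\ell'}|\ge c_0R/(2N)$. Using the $\ell^2$ bound for both
components, we get $W_\mu\lesssim R^{-n}V_j$ for these $\mu$. The two estimates
together yield
\begin{equation}\label{W}
\sum_{|\mu|\le t}W_\mu^2\lesssim\min\{t,R\}^nR^{-2n}V_j^2,\qquad t\ge1.
\end{equation}

Now let $k\ge b$. The operator $\Delta_k^b$ is convolution with
$2^{kn}\psi(2^k\cdot)$, where $\psi$ is one of two fixed Schwartz functions.
Hence $\Delta_k^bF_j=\sum_\mu e^{i2^a\mu\cdot x}\widetilde v_\mu$ with
\[
\widetilde v_\mu(x)
=\int2^{kn}\psi(2^ky)e^{-i2^a\mu\cdot y}v_\mu(x-y)\,dy.
\]
We claim that
\begin{equation}\label{vtilde}
|\partial^\alpha\widetilde v_\mu|\lesssim2^{b|\alpha|}\omega_\mu W_\mu,
\qquad
\omega_\mu=\begin{cases}(1+2^{a-k}|\mu|)^{-n},&k\le j,\\
2^{(j-k)n},&k>j.\end{cases}
\end{equation}
For $k\le j$, estimate directly if $2^a|\mu|\le2^k$. Otherwise integrate by
parts $n$ times against the exponential; each derivative costs $O(2^k)$ because
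$b\le k$. For $k>j$ all moments of $\psi$ vanish. We may then subtract the
Taylor polynomial of degree $n-1$ at $y=0$ from
$e^{-i2^a\mu\cdot y}\partial^\alpha v_\mu(x-y)$, whose $y$-derivatives of order
$n$ are $O(2^{jn+b|\alpha|}W_\mu(x-y))$. In both cases the factor
$(1+2^a|y|)^{NM/2}$ needed to return to $W_\mu(x)$ is absorbed by the decay of
$\psi$, since $a\le k$. This proves \eqref{vtilde}.

Apply \eqref{W} with $t=2^{k-a+s}$, $s\ge0$, if $k\le j$, and with $t\to\infty$
if $k>j$. This gives
\begin{equation}\label{omegaW}
\sum_\mu\omega_\mu^2W_\mu^2\lesssim2^{-|k-j|n}R^{-n}V_j^2.
\end{equation}
Let $x_0\in P$, and fix $\eta\in C_c^\infty$ with $\eta\ge\one_{[-1,1]^n}$. By
\eqref{vtilde} and integration by parts,
\begin{align*}
&\frac1{|P|}\Big|\int\eta(2^b(x-x_0))e^{i2^a(\mu-\mu')\cdot x}
\widetilde v_\mu(x)\overline{\widetilde v_{\mu'}(x)}\,dx\Big|\\
&\qquad\lesssim(1+2^{a-b}|\mu-\mu'|)^{-n-1}
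\omega_\mu W_\mu(x_0)\,\omega_{\mu'}W_{\mu'}(x_0).
\end{align*}
Since $\sum_\mu(1+2^{a-b}|\mu|)^{-n-1}\lesssim2^{(b-a)n}$, summation over
$\mu,\mu'$ and \eqref{omegaW} show that
\[
\av{\Delta_k^bF_j}_P^2
\lesssim2^{(b-a)n}\sum_\mu\omega_\mu^2W_\mu(x_0)^2
\lesssim2^{-|k-j|n}2^{(b-j)n}V_j(x_0)^2.
\]
This is \eqref{localL2}.
\end{proof}

The next two lemmas make it possible to sum over $j$ without loss.

\begin{lem}\label{stop}
Let $q_0\le q<2$, $0\le\tau<1$, and $\tau_j=[j\tau]$. For $f\in\calS$ and all
integers $s\ge0$,
\[
\Big\|\Big(2^{-j(1-\tau)n(1/q-1/2)}A_{\tau_j}(S^*_{j+s}f)\Big)\Big\|_{\ell^q(L^q)}
\lesssim2^{sn(1/q-1/2)}\|f\|_{h^q}.
\]
\end{lem}

\begin{proof}
Put $\gamma=q/2<1$ and $\epsilon_j=2^{-(j+s-\tau_j)n}$. By \eqref{amalgam} it is
enough to show that
\begin{equation}\label{stop-goal}
\sum_j\epsilon_j^{1-\gamma}\sum_{Q\in\calD_{\tau_j}}|Q|\av{S^*_{j+s}f}_Q^q
\lesssim\|f\|_{h^q}^q.
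\end{equation}
For a set $\Omega$ of finite measure, let $d_j^\Omega$ be the function equal to
$|Q\cap\Omega|/|Q|$ on each $Q\in\calD_{\tau_j}$. We first prove
\begin{equation}\label{sets}
\sum_j\epsilon_j^{1-\gamma}\int_{\{d_j^\Omega\ge\epsilon_j\}}(d_j^\Omega)^\gamma
\lesssim|\Omega|.
\end{equation}
Let $B_k$ be the set of points $x$ for which $k$ is the least index with
$d_k^\Omega(x)\ge\epsilon_k$. These sets are disjoint, $B_k$ is a union of
cubes of $\calD_{\tau_k}$, and
$\{d_j^\Omega\ge\epsilon_j\}\subset\bigcup_{k\le j}B_k$. Let
$Q\in\calD_{\tau_k}$ lie in $B_k$, so that $d=|Q\cap\Omega|/|Q|\ge\epsilon_k$.
For $j\ge k$ the mean of $d_j^\Omega$ over $Q$ is $d$. Since
$\epsilon_j\approx2^{-(j-k)(1-\tau)n}\epsilon_k$, Jensen's inequality gives
\[
\sum_{j\ge k}\epsilon_j^{1-\gamma}\int_Q(d_j^\Omega)^\gamma
\le|Q|d^\gamma\sum_{j\ge k}\epsilon_j^{1-\gamma}
\lesssim|Q|d^\gamma\epsilon_k^{1-\gamma}\le|Q\cap\Omega|.
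\]
Summing over $Q$ and $k$, we obtain \eqref{sets}.

Now let $\Omega_t=\{f^*>2^t\}$, $t\in\Z$. On a cube $P\in\calD_{j+s}$ we have
$S^*_{j+s}f\le\inf_Pf^*$, and $P\subset\Omega_t$ whenever $\inf_Pf^*>2^t$. As
$|P|=\epsilon_j|Q|$ for $Q\in\calD_{\tau_j}$, it follows that
\[
\av{S^*_{j+s}f}_Q^2
\le4\sum_{t\in\Z}2^{2t}\,\epsilon_j\,
\#\{P\in\calD_{j+s}:P\subset Q\cap\Omega_t\}.
\]
The number $\epsilon_j\#\{\cdots\}$ is at most the value of $d_j^{\Omega_t}$ on
$Q$, and it is zero if that value is less than $\epsilon_j$. We raise the last
inequality to the power $\gamma$, use the subadditivity of this power, and
apply \eqref{sets} to each $\Omega_t$. The left side of \eqref{stop-goal} is
then bounded by a constant times
$\sum_t2^{tq}|\Omega_t|\approx\|f^*\|_q^q$, and \eqref{max} finishes the proof.
\end{proof}

\begin{lem}\label{inputs}
Let $q_0\le q\le\infty$, $f\in\calS$, $\|f\|_{X^q}\le1$, and
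$g_j=2^{-j(1-\rho)n(1/q-1/2)_+}U_jf$. Then
\begin{alignat}{2}
&\|(g_j)\|_{\ell^q(L^q)}\lesssim1,&&\label{in-a}\\
&\Big\|\Big(\sum_jg_j^2\Big)^{1/2}\Big\|_q\lesssim1
&\qquad&\text{if }q<\infty,\label{in-b}\\
&\int_Q\sum_{j'\ge j}g_{j'}^2\lesssim|Q|
&&\text{if }q=\infty,\ j\ge0,\ Q\in\calD_{a_j}.\label{in-c}
\end{alignat}
\end{lem}

\begin{proof}
Let $q<2$. Since $U_jf\lesssim A_{a_j}(S_j^*f)$, Lemma \ref{stop} with
$\tau=\rho$ and $s=0$ gives \eqref{in-a}. Then \eqref{in-b} follows from
$\ell^q\subset\ell^2$.

Let $q\ge2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{gj}
g_j^2\lesssim2^{-j(1-\rho)n/2}\,w_{a_j}*|S_{a_j}f|^2
+\sum_{a_j<k\le j}2^{(k-j)n/2}\,w_{a_j}*|\Delta_kf|^2.
\end{equation}
Consequently, for every $g\ge0$,
\[
\int g\sum_jg_j^2
\lesssim\int\Big((f^*)^2+\sum_{k\ge1}|\Delta_kf|^2\Big)\calM g.
\]
If $q<\infty$, then $\calM$ is bounded on $L^{(q/2)'}$, and \eqref{in-b}
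follows from \eqref{max}, \eqref{LP}, and duality. It implies \eqref{in-a}
because $\ell^2\subset\ell^q$.

If $q=\infty$, then \eqref{in-a} follows from \eqref{gj} and \eqref{bmo}.
Moreover, the first term in \eqref{gj} is $O((j+1)^22^{-j(1-\rho)n/2})$, which
is summable. For $j'\ge j$ and $Q\in\calD_{a_j}$ we have
$w_{a_{j'}}*\one_Q(y)\lesssim(1+2^{a_j}|y-c_Q|)^{-M}$. Hence
\[
\int_Q\sum_{j'\ge j}g_{j'}^2
\lesssim|Q|+\int\sum_{k>a_j}|\Delta_kf(y)|^2(1+2^{a_j}|y-c_Q|)^{-M}\,dy.
\]
Splitting the last integral over the cubes of $\calD_{a_j}$ and using
\eqref{bmo}, we get \eqref{in-c}.
\end{proof}

We turn to the theorem itself. Assume $p\ge p_0$, $m\le m_*$, and
$\|f_\ell\|_{X^{p_\ell}}\le1$ for all $\ell$. Let $g_{\ell,j}$ be the functions
of Lemma \ref{inputs} for $f=f_\ell$ and $q=p_\ell$, and put
\[
G_j=\prod_{\ell=1}^Ng_{\ell,j},\qquad E_j=2^{-j\rho n(1/p_0-1/p)}G_j.
\]
Both functions are $a_j$-moderate. By \eqref{bern}, H\"older's inequality, and
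\eqref{in-a},
\begin{equation}\label{E}
\|(E_j)\|_{\ell^p(L^p)}\le\|(E_j)\|_{\ell^{p_0}(L^p)}
\lesssim\|(G_j)\|_{\ell^{p_0}(L^{p_0})}\lesssim1.
\end{equation}
The definition \eqref{mstar} of $m_*$ amounts to the identity
\begin{equation}\label{VE}
V_j=2^{j(m-m_*)}\,2^{j(1-\theta)n\min\{1/p,1/2\}}E_j.
\end{equation}

When $p\le2$, we split $F$ into
\[
F'=\sum_j\sum_{k>b_j}\Delta_kF_j
\qquad\text{and}\qquad F''=\sum_jS_{b_j}F_j.
\]
In this case \eqref{localL2}, \eqref{VE}, and H\"older's inequality on each
$P\in\calD_{b_j}$ give
\begin{equation}\label{pieces}
\|\Delta_k^{b_j}F_j\|_p\lesssim2^{-|k-j|n/2}\|E_j\|_p,\qquad k\ge b_j.
\end{equation}
By \eqref{annuli} and \eqref{E}, the part of $F'$ with $k-j=d$ has $H^p$
quasi-norm $O(2^{-|d|n/2})$. Summing over $d\in\Z$, we find that
\begin{equation}\label{Fprime}
\|F'\|_{H^p}\lesssim1\qquad\text{if }p\le2.
\end{equation}

\begin{proof}[Proof of case {\rm(i)} for $\theta<1$]
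Let $p\le2$. By \eqref{pieces} with $k=b_j$ we have
$\|S_{b_j}F_j\|_p\lesssim2^{-j(1-\theta)n/2}$. Hence $\|F''\|_p\lesssim1$, and
together with \eqref{Fprime} this gives $\|F\|_p\lesssim1$.

Let $2<p<\infty$, $q=p'$, and $g\in\calS$ with $\|g\|_q\le1$. By the support of
the Fourier transforms,
\[
\int Fg=\sum_j\sum_{k\ge b_j}\int(\Delta_k^{b_j}F_j)(S_{k+1}g).
\]
Write $d=k-j$ and $s=d_++1$, so that $|S_{k+1}g|\le S^*_{j+s}g$. We apply the
Cauchy--Schwarz inequality on each $P\in\calD_{b_j}$, and then
\eqref{localL2} and \eqref{VE}. Since $1/2-1/p=1/q-1/2$, the term with indices
$j,k$ is bounded by a constant times
\[
2^{-|d|n/2}\int E_j\cdot2^{-j(1-\theta)n(1/q-1/2)}A_{b_j}(S^*_{j+s}g).
\]
For fixed $d$, we sum over $j$ using H\"older's inequality, \eqref{E}, and
Lemma \ref{stop} with $\tau=\theta$. The result is
$\lesssim2^{-|d|n/2}2^{sn(1/2-1/p)}\lesssim2^{-|d|n/p}$. This is summable over
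$d$, so $\|F\|_p\lesssim1$.
\end{proof}

\begin{proof}[Proof of case {\rm(i)} for $\theta=1$]
By \eqref{ptwise} and \eqref{VE}, $|F|\lesssim\sum_jE_j$. Put $G=\sum_jG_j$.
We first show that
\begin{equation}\label{G}
\|G\|_{p_0}\lesssim1.
\end{equation}
For $p_0\le1$ this is contained in \eqref{E}. If two of the exponents, say
$p_1$ and $p_2$, are finite, it follows from
\begin{equation}\label{CS}
G\le\Big(\sum_jg_{1,j}^2\Big)^{1/2}\Big(\sum_jg_{2,j}^2\Big)^{1/2}
\prod_{\ell\ge3}\sup_jg_{\ell,j},
\end{equation}
H\"older's inequality, and Lemma \ref{inputs}.

As $p_0\le p<\infty$, what remains, up to relabeling, is the case
$1<p_1=p_0<\infty$, $p_2=\dots=p_N=\infty$. Here $G_j\lesssim g_{1,j}g_{2,j}$.
We pass to large subsets of the cubes, as in \cite{FJ}. By \eqref{in-c} and
Chebyshev's inequality, there is a constant $C$ such that the sets
$Z_j=\{\sum_{j'\ge j}g_{2,j'}^2\le C\}$ satisfy $|Z_j\cap Q|\ge|Q|/2$ for all
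$Q\in\calD_{a_j}$. Considering the least $j$ with $x\in Z_j$, we see that
$\sum_j\one_{Z_j}g_{2,j}^2\le C$ everywhere. For $g\ge0$ and $Q\in\calD_{a_j}$,
\[
\int_QG_jg\lesssim|Q|\inf_QG_j\,\inf_Q\calM g
\le2\int_{Q\cap Z_j}G_j\,\calM g.
\]
Summing over $Q$ and $j$ and using \eqref{in-b}, we get
\[
\int Gg\lesssim\int\Big(\sum_jg_{1,j}^2\Big)^{1/2}\calM g\lesssim\|g\|_{p_1'}.
\]
This completes the proof of \eqref{G}.

If $p=p_0$, then $\sum_jE_j=G$ and we are done. If $\rho=0$, then
$\sum_jE_j=G$ is $0$-moderate, and we use \eqref{bern}. If $\rho>0$ and
$p>p_0$, we argue as in \cite{Hedberg}. By \eqref{bern} and \eqref{E},
$\|E_j\|_\infty\lesssim2^{j\rho n/p}$. Splitting the sum where
$2^{j\rho n}=G(x)^{p_0}$, we find
\[
\sum_jE_j\lesssim\sum_j\min\big\{2^{j\rho n/p},\,2^{-j\rho n(1/p_0-1/p)}G\big\}
\lesssim G^{p_0/p}.
\]
Thus \eqref{G} again gives $\|F\|_p\lesssim1$.
\end{proof}

\begin{proof}[Proof of case {\rm(ii)}]
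By \eqref{ptwise} and \eqref{VE}, $|F|\lesssim\sum_j2^{j(m-m_*)}E_j$. If
$m<m_*$ or $p_0\le1$, this sum is bounded by \eqref{E}. If $\rho=0$, then
$E_j=G_j$, and each function $(\sum_jg_{\ell,j}^2)^{1/2}$ is $0$-moderate. These
functions are therefore $O(1)$ by \eqref{in-b} or \eqref{in-c}, and \eqref{CS}
gives $\|F\|_\infty\lesssim1$.
\end{proof}

\begin{proof}[Proof of case {\rm(iii)}]
For $\delta=1$ the assertion follows from (ii), so let $\theta<1$. By
\eqref{E} and \eqref{VE}, $V_j\lesssim1$. Summing \eqref{localL2} over $k$, we
get $\av{F_j}_P\lesssim2^{-j(1-\theta)n/2}$ for $P\in\calD_{b_j}$. An arbitrary
cube $Q$ of side $t$ is covered by cubes of $\calD_{b_j}$ of total measure
$\lesssim t^n+2^{-j\theta n}$. Hence
\[
\av{F_j}_Q\lesssim2^{-j(1-\theta)n/2}+(2^jt)^{-n/2},
\]
and so $\sum_{2^jt\ge1}\av{F_j}_Q\lesssim1$. By \eqref{ptwise}, the oscillation
of $\sum_{2^jt<1}F_j$ on $Q$ is $\lesssim\sum_{2^jt<1}2^jt\lesssim1$. This last
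sum is empty if $t\ge1$. Therefore $\|F\|_{bmo}\lesssim1$.
\end{proof}

\begin{proof}[Proof of case {\rm(iv)}]
In view of \eqref{Fprime}, only $F''$ has to be estimated. Let $1\le r\le2$ and
$Q\in\calD_0$. By \eqref{localL2} with $k=b_j$, \eqref{VE}, and \eqref{bern},
\[
\|S_{b_j}F_j\|_{L^r(Q)}
\lesssim2^{j(m-m_*)-j(1-\theta)n/2}\|E_j\|_{L^r(Q)}
\lesssim2^{-j\epsilon}\|E_j\|_{L^p(Q)},
\]
where
\[
\epsilon=m_*-m+\frac{(1-\theta)n}2-\rho n\Big(\frac1p-\frac1r\Big).
\]
If $p<1$, we take $r=1$, and then $\epsilon\ge0$ by hypothesis. If $p=1$, the
hypothesis ensures that $m<m_*$, or $\theta<1$, or $\rho=0$. In each case
$\epsilon\ge0$ for $r>1$ close to $1$. Now \eqref{localh} and \eqref{E} give
\[
\|F''\|_{h^p}^p\lesssim\sum_j\sum_{Q\in\calD_0}\|E_j\|_{L^p(Q)}^p\lesssim1.
\]
The proof of Theorem \ref{suff} is complete.
\end{proof}

\begin{rem}
For $\theta=1$, cases (i) and (ii) used Lemma \ref{single} only through
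$|F_j|\lesssim V_j$, which involves no derivative of $\sigma$ in $x$. These two
assertions therefore remain true for symbols that are merely measurable in $x$
and satisfy
$|\partial_\xi^\beta\sigma(x,\xi)|\le C_\beta(1+|\xi|)^{m-\rho|\beta|}$.
\end{rem}

\section{Proof of Theorem \ref{nec}}\label{section4}

We assume \eqref{hyp} for every $\sigma\in S^m_{\rho,\delta}$. The constant
$C_\sigma$ can then be chosen uniformly on bounded subsets of
$S^m_{\rho,\delta}$. Indeed, convergence of symbols implies uniform convergence
of $T_\sigma(f_1,\dots,f_N)$, and $\|\cdot\|_Y$ is lower semicontinuous under
uniform convergence. So the symbols satisfying \eqref{hyp} with a given
constant form a closed set. By Baire's theorem one of these sets has an
interior point, and taking differences gives a uniform constant on a
neighborhood of $0$.

Fix $\phi\in\calS$ and $y_0\in\R^n$ such that
\[
\phi\ge\one_{[-\pi,\pi]^n},\qquad
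\supp\widehat\phi\subset[-1/4,1/4]^n,\qquad\phi(y_0)=0.
\]
For instance, take $y_0\notin[-\pi,\pi]^n$ and
$\phi(x)=C|x-y_0|^2|\phi_0(cx)|^2$, where $\widehat{\phi_0}\in C_c^\infty$,
$\phi_0(0)\ne0$, $c$ is small, and $C$ is large. Let $e_1=(1,0,\dots,0)$.

\begin{proof}[Proof that $p\ge p_0$]
We may assume $p<\infty$. Let $\sigma=\sigma(\xi)\in C_c^\infty$ equal $1$ near
$(e_1,\dots,e_1)$, and let $f_\ell(x)=e^{ix_1}\phi(tx)$ with $t>0$ small. Then
$\|f_\ell\|_{H^{p_\ell}}\lesssim t^{-n/p_\ell}$ (use \eqref{annuli} if
$p_\ell\le1$), while $|T_\sigma(f_1,\dots,f_N)(x)|=\phi(tx)^N$. Thus
$t^{-n/p}\lesssim t^{-n/p_0}$ as $t\to0$, which means that $p\ge p_0$.
\end{proof}

All conditions on $m$ will come from one family of examples. For $j\ge0$ put
\[
a=a_j=[j\rho],\quad b=[j\theta],\quad
R=2^{j-a},\quad R_1=2^{b-a},\quad R_2=2^{j-b},
\]
so that $R=R_1R_2$. Let $(\varepsilon_k)_{k\ge0}$ be the Rudin--Shapiro signs.
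They satisfy $|\sum_{k<K}\varepsilon_ke^{ikt}|\lesssim K^{1/2}$ for all $K\ge1$
and $t\in\R$ \cite{Rudin}. For $\nu\in\Z^n$ with nonnegative coordinates, let
$\varepsilon_\nu$ be the product of the signs attached to its coordinates. Take
$\eta\in C_c^\infty((1/2,3N)^n)$ with $\eta=1$ on $[1,2N]^n$, and define
\[
c_\ell(\nu)=\begin{cases}
\eta(\nu/R),&p_\ell\le2,\\
\varepsilon_\nu\one_{[R,2NR]^n}(\nu),&p_\ell>2,
\end{cases}
\qquad
P_\ell(x)=\sum_{\nu\in\Z^n}c_\ell(\nu)e^{i\nu\cdot x}.
\]
If $p_\ell\le2$, Poisson summation gives
$|P_\ell(x)|\lesssim R^n(1+R|x|)^{-M}$ on $[-\pi,\pi]^n$. If $p_\ell>2$, then
$|P_\ell|\lesssim R^{n/2}$. With $s_1=\dots=s_{N-1}=-1$ and $s_N=1$, set
\[
f_{\ell,j}(x)=2^{an/p_\ell}R^{-n+n\max\{1/p_\ell,1/2\}}
\phi(2^ax)P_\ell(s_\ell2^ax).
\]
The Fourier transform of $f_{\ell,j}$ is supported where $|\xi_\ell|\approx2^j$.
The bounds on $P_\ell$ and \eqref{annuli} show that
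\begin{gather}
\|f_{\ell,j}\|_{H^{p_\ell}}\lesssim\|f_{\ell,j}\|_{p_\ell}\lesssim1,
\label{test1}\\
|f_{\ell,j}(x)|\lesssim2^{an/p_\ell}\phi(2^ax)\qquad\text{if }p_\ell>2.
\label{test2}
\end{gather}

Write $I_K=\{0,\dots,K-1\}^n$. Let $\Lambda_j$ be the set of
$\nu=(\nu_1,\dots,\nu_N)$ such that
\[
\nu_1,\dots,\nu_{N-1}\in\{R,\dots,2R-1\}^n,
\qquad\sum_\ell s_\ell\nu_\ell\in I_R.
\]
For $\nu\in\Lambda_j$ every $\nu_\ell$ lies in $[R,2NR]^n$, so
$c_\ell(\nu_\ell)=\pm1$. There is also a unique decomposition
\[
\sum_\ell s_\ell\nu_\ell=R_1\lambda(\nu)+\kappa(\nu),
\qquad\lambda(\nu)\in I_{R_2},\quad\kappa(\nu)\in I_{R_1}.
\]
Take $\chi\in C_c^\infty((-1/2,1/2)^n)$ with $\chi=1$ on $[-1/4,1/4]^n$. Given
numbers $d_\lambda$, $\lambda\in I_{R_2}$, with $|d_\lambda|\le1$, define
\[
\sigma_j(x,\xi)=2^{jm}\sum_{\nu\in\Lambda_j}
d_{\lambda(\nu)}\,e^{-i2^a\kappa(\nu)\cdot x}
\prod_{\ell=1}^Nc_\ell(\nu_\ell)\chi(2^{-a}\xi_\ell-s_\ell\nu_\ell).
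\]
The terms have disjoint supports in $\xi$, on which $|\xi_\ell|\approx2^j$ for
all $\ell$. If $\delta\le\rho$, then $R_1=1$ and $\kappa(\nu)=0$. If
$\delta>\rho$, then $|2^a\kappa(\nu)|\lesssim2^{j\delta}$. In both cases the
symbols $\sigma_j$ form a bounded subset of $S^m_{\rho,\delta}$.

Let $u_j=T_{\sigma_j}(f_{1,j},\dots,f_{N,j})$. The term of $\sigma_j$ with index
$\nu$ selects the term with index $\nu_\ell$ from $P_\ell$, and each
$\lambda\in I_{R_2}$ equals $\lambda(\nu)$ for exactly
$R^{n(N-1)}R_1^n=R^{nN}R_2^{-n}$ elements $\nu$. Therefore
\begin{equation}\label{output}
u_j(x)=\Gamma_j\,\phi(2^ax)^N\,\Theta(2^bx),
\qquad
\Theta(x)=R_2^{-n}\sum_{\lambda\in I_{R_2}}d_\lambda e^{i\lambda\cdot x},
\end{equation}
where, by \eqref{mstar},
\begin{equation}\label{Gamma}
\Gamma_j=2^{jm+an/p_0}R^{n\sum_\ell\max\{1/p_\ell,1/2\}}
\approx2^{j(m-m_*)}\,2^{an/p}R_2^{n\min\{1/p,1/2\}}.
\end{equation}
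The uniform version of \eqref{hyp} and \eqref{test1} give
\begin{equation}\label{ubound}
\|u_j\|_Y\lesssim1.
\end{equation}

To bound $BMO$ norms from below, we use the following observation. If
$\Gamma>0$ and
\begin{equation}\label{osc}
\|\nabla u\|_\infty\lesssim2^k\Gamma,\qquad
|u(0)-u(y)|\gtrsim\Gamma\quad\text{for some }|y|\lesssim2^{-k},
\end{equation}
then $\|u\|_{BMO}\gtrsim\Gamma$. Indeed, for a small constant $c$, the values of
$u$ on the two balls of radius $c2^{-k}$ about $0$ and $y$ differ by
$\gtrsim\Gamma$, and both balls lie in a cube of side $\approx2^{-k}$.

\begin{proof}[Proof that $m\le m_*$]
Let $p<\infty$. If $p\ge2$, take all $d_\lambda=1$. Then $|\Theta|\ge1/2$ on a
ball of radius $\approx1/R_2$ about $0$. If $p<2$, take
$d_\lambda=\varepsilon_\lambda$. Then $|\Theta|\lesssim R_2^{-n/2}$ and
$\|\Theta\|_{L^2([-\pi,\pi]^n)}\approx R_2^{-n/2}$. In either case
\[
\|\Theta\|_{L^p([-\pi,\pi]^n)}\gtrsim R_2^{-n\min\{1/p,1/2\}}.
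\]
We integrate $|u_j|^p$ over $2^{-a}[-\pi,\pi]^n$, and use the periodicity of
$\Theta$ and \eqref{Gamma}. This gives
$\|u_j\|_Y\gtrsim\|u_j\|_p\gtrsim2^{j(m-m_*)}$, and \eqref{ubound} forces
$m\le m_*$.

Let $p=\infty$. Now $m_*$ does not depend on $\delta$, and
$S^m_{\rho,0}\subset S^m_{\rho,\delta}$, so we may carry out the construction
with $\delta=0$. Take all $d_\lambda=1$. For large $j$ we have $R_2\ge2$, and
hence $u_j(0)\ge\Gamma_j$, $u_j(2\pi2^{-j}e_1)=0$, and
$\|\nabla u_j\|_\infty\lesssim2^j\Gamma_j$. By \eqref{osc},
$\|u_j\|_Y\gtrsim\|u_j\|_{BMO}\gtrsim\Gamma_j\approx2^{j(m-m_*)}$. Again
$m\le m_*$.
\end{proof}

This settles case (i). It remains to derive the additional restrictions in the
other cases.

\begin{proof}[Proof of the condition in {\rm(iv)}]
Take $d_0=1$ and all other $d_\lambda=0$. Then
$u_j=\Gamma_jR_2^{-n}\phi(2^a\cdot)^N$ is nonnegative. Choose a Gaussian $\Phi$
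in the definition of $h^p$. For $|x|\le1$ and $t=(2^{-a}+|x|)/3$,
\[
\Phi_t*u_j(x)\gtrsim\Gamma_jR_2^{-n}2^{-an}(2^{-a}+|x|)^{-n}.
\]
By \eqref{Gamma}, it follows that
\[
\|u_j\|_{h^p}\gtrsim\Gamma_jR_2^{-n}2^{-an}
\approx2^{j(m-m_*)+j\rho n(1/p-1)-j(1-\theta)n/2}.
\]
Together with \eqref{ubound} and $m\le m_*$, this gives the inequality in (iv).
If $p=1$, the integral of $(2^{-a}+|x|)^{-n}$ over the unit ball supplies an
extra factor $\approx1+j\rho$. So for $p=\delta=1$ we have
$(1+j\rho)2^{j(m-m_*)}\lesssim1$, which excludes $m=m_*$ when $\rho>0$.
\end{proof}

\begin{proof}[Proof of the strict inequalities in {\rm(ii)} and {\rm(iii)}]
Let $p=\infty$, $\rho>0$, and $m=m_*$, and suppose that either $Y=L^\infty$, or
$Y=BMO$ and $\delta=1$. We must show that $p_0\le1$. Take all $d_\lambda=1$,
and note that $\Gamma_j\approx1$.

For positive integers $k,K,j_0$ let $J=\{k+j_0,k+2j_0,\dots,k+Kj_0\}$, and set
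\begin{align*}
f_\ell(x)&=\sum_{j\in J}f_{\ell,j}(x+2^{-a_j}y_0),\\
\sigma(x,\xi)&=\sum_{j\in J}
e^{-i2^{-a_j}y_0\cdot(\xi_1+\dots+\xi_N)}\sigma_j(x,\xi).
\end{align*}
These symbols are bounded in $S^m_{\rho,\delta}$, uniformly in $k$ and $K$. Fix
$j_0$ so large that the annuli $|\xi_\ell|\approx2^j$ occurring above are
disjoint for different $j\in J$. Then there are no cross terms, and
\begin{equation}\label{sum}
T_\sigma(f_1,\dots,f_N)=\sum_{j\in J}u_j.
\end{equation}
We claim that
\begin{equation}\label{multi}
\|f_\ell\|_{H^{p_\ell}}\lesssim K^{1/p_\ell}.
\end{equation}
For $p_\ell\le2$ this follows from \eqref{annuli} and \eqref{test1}. For
$p_\ell>2$, put $t_j(x)=\min\{2^{a_j}|x|,(2^{a_j}|x|)^{-1}\}$. By \eqref{test2}
and $\phi(y_0)=0$,
\[
|f_\ell(x)|\lesssim|x|^{-n/p_\ell}\sum_{j\in J}t_j(x).
\]
Since $\rho>0$, we have $\sum_jt_j\lesssim1$, which proves \eqref{multi} for
$p_\ell=\infty$. For $2<p_\ell<\infty$ it gives
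$|f_\ell(x)|^{p_\ell}\lesssim\sum_{j\in J}|x|^{-n}t_j(x)$, and each term on the
right has integral $O(1)$. This proves \eqref{multi}.

The function \eqref{sum} is continuous and is $\gtrsim K$ at the origin. If
$Y=L^\infty$, then \eqref{hyp} and \eqref{multi} give $K\lesssim K^{1/p_0}$ for
all $K$, so $p_0\le1$.

If $Y=BMO$ and $\delta=1$, then $R_2=1$ and
$u_j=\Gamma_j\phi(2^{a_j}\cdot)^N\ge0$. Given $K$, choose $k$ so large that
$\rho(k+Kj_0)\le k$. Then $a_j\le k\le j$ for all $j\in J$. Because $k\le j$,
the symbols $e^{i2^kx_1}\sigma(x,\xi)$ are still bounded in $S^m_{\rho,1}$. The
corresponding output is $u=e^{i2^kx_1}\sum_{j\in J}u_j$. Because $a_j\le k$, it
satisfies $\|\nabla u\|_\infty\lesssim2^kK$. Moreover $u(0)\gtrsim K$ and
$u(\pi2^{-k}e_1)\le0$. By \eqref{osc}, \eqref{hyp}, and \eqref{multi},
\[
K\lesssim\|u\|_{BMO}\lesssim K^{1/p_0},
\]
and so $p_0\le1$. The proof of Theorem \ref{nec} is complete.
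\end{proof}

\end{document}
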